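# Lawson homology and the integral Hodge conjecture under K-equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare groups of algebraic cycles, with integral coefficients, on K-equivalent smooth projective varieties. In every dimension, the cycle class maps of Lawson homology have isomorphic images and isomorphic cokernels, and the integral Hodge conjecture is invariant in each degree. The Lawson homology groups themselves are isomorphic for cycles of dimension at most two or codimension at most three. Thus birational Calabi–Yau manifolds of dimension at most six have isomorphic Lawson homology, Griffiths groups and Chow groups modulo $m$.

## 1. Introduction

We work over $\mathbb C$, and homology has integral coefficients. For a smooth projective variety $X$ of dimension $n$, let $\mathcal Z_p(X)$ be the topological group of $p$-cycles. Its homotopy groups are the **Lawson homology** groups, and they carry cycle class maps [FM]:
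$$L_pH_k(X)=\pi_{k-2p}\mathcal Z_p(X),\qquad \Phi_{p,k}\colon L_pH_k(X)\to H_k(X).$$
Write $L_pH_k(X)_{hom}$ for the kernel of $\Phi_{p,k}$ and $T_pH_k(X)$ for its image.

For $k=2p$, the Lawson homology group consists of $p$-cycles modulo algebraic equivalence [Fr], and the kernel is the Griffiths group $\mathrm{Griff}_p(X)$. Let $\mathrm{Hdg}_{2p}(X)\subset H_{2p}(X)$ be the group of integral Hodge classes, and put
$$Z_p(X)=\mathrm{Hdg}_{2p}(X)/T_pH_{2p}(X).$$
The **integral Hodge conjecture** for $p$-cycles on $X$ asserts that $Z_p(X)=0$.

Two smooth projective varieties $X,X'$ are **K-equivalent** if there are birational morphisms $g\colon W\to X$ and $g'\colon W\to X'$ from a smooth projective variety with $K_{W/X}=K_{W/X'}$. Birational smooth projective varieties with nef canonical bundles are K-equivalent.

Wang conjectured that K-equivalent varieties have isomorphic Chow motives [Wa]. This is known for particular birational maps, including ordinary flops [LLW], stratified Mukai flops [FW] and maps between hyperkähler manifolds [Ri].

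For an arbitrary K-equivalence, motivic integration gives equality of Hodge numbers (Kontsevich, see [DL]). Arapura and Kang used it to prove invariance of the rational Hodge conjecture [AK]. Satriano and Sundbo proved invariance of the integral cohomology groups [SS], which McLean had obtained for Calabi–Yau manifolds [Mc]. Arguments by motivic integration depend on cancelling direct summands. They do not apply as they stand to Griffiths groups, which can have infinite rank [Cl].

Our main result treats such groups.

**Theorem 1.1.** *Let $X$ and $X'$ be K-equivalent smooth projective varieties of dimension $n$. If $p\le 2$ or $p\ge n-3$, then*
$$L_pH_k(X)\cong L_pH_k(X')\qquad\text{for all }k\ge 2p.$$
*In the same range, the graph of the birational map induces an isomorphism $L_pH_k(X)_{hom}\cong L_pH_k(X')_{hom}$.*

**Corollary 1.1.** *K-equivalent smooth projective varieties of dimension at most six have isomorphic Lawson homology groups, isomorphic Griffiths groups, and isomorphic groups $\mathrm{CH}_p/m$ for all $p$ and all $m\ge1$.*

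**Remark 1.1.** For $p=1$ and $p=n-2$, Hu proved that $L_pH_k(X)_{hom}$ is invariant under all birational maps [Hu]. He also showed that this fails for $2\le p\le n-3$. The full groups $L_pH_k(X)$ can already change when a point is blown up.

The second result has no restriction on $p$ or $n$.

**Theorem 1.2.** *If $X$ and $X'$ are K-equivalent smooth projective varieties, then for all $k\ge 2p\ge0$,*
$$T_pH_k(X)\cong T_pH_k(X'),\qquad \frac{H_k(X)}{T_pH_k(X)}\cong\frac{H_k(X')}{T_pH_k(X')},\qquad Z_p(X)\cong Z_p(X').$$

**Corollary 1.2.** *For every $p$, the integral Hodge conjecture for $p$-cycles is invariant under K-equivalence. In particular, it is a birational invariant of smooth minimal models of any dimension.*

Suslin's conjecture for $X$ says that $\Phi_{p,k}$ is bijective for $k\ge n+p$ and injective for $k=n+p-1$. The two theorems control the kernel and the cokernel of this map, so we obtain the following.

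**Corollary 1.3.** *In dimension at most six, Suslin's conjecture is invariant under K-equivalence. Its surjectivity assertion is invariant in every dimension.*

**Remark 1.2.** These results fall short of Wang's conjecture. We do not construct an isomorphism of motives. For $3\le p\le n-4$ we compare only the images and cokernels of the cycle class maps, unless the exceptional loci have higher codimension (Theorem 4.1).

The proofs use Hu's blowup formula for Lawson homology, weak factorization in the form of Bittner's presentation of the Grothendieck ring, Kontsevich's change of variables formula, and Friedlander's computation for divisors. A cancellation theorem of Cohn and Walker lets us pass from the kernel and image of $\Phi_{p,k}$ to the whole group.

## 2. Background on Lawson homology and K-equivalence

For a smooth projective variety $V$, set $L_pH_k(V)=H_k(V)$ and $\Phi_{p,k}=\mathrm{id}$ when $p<0$. Set $L_pH_k(V)=0$ when $k<2p$. We use the following functorial properties, all compatible with $\Phi$; see [FG], [Pe] and [HL].

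A morphism $a\colon V\to V'$ of smooth projective varieties induces functorial maps
$$a_*\colon L_pH_k(V)\to L_pH_k(V'),\qquad a^*\colon L_pH_k(V')\to L_{p+e}H_{k+2e}(V),$$
where $e=\dim V-\dim V'$.

A correspondence $\Gamma\in\mathrm{CH}_{\dim V}(V\times V')$ induces a map
$$\Gamma_*\colon L_pH_k(V)\to L_pH_k(V').$$
This action is additive and respects composition, and the diagonal acts as the identity. If $\Gamma=(a,b)_*[S]$ with $S$ smooth and projective, then $\Gamma_*=b_*a^*$.

**Theorem 2.1** ([FG, Proposition 2.5], [Hu, Proposition 3.1 and Theorem 3.1]). *Let $D\to Y$ be the projectivization of a vector bundle of rank $r$ on a smooth projective variety. Then*
$$L_pH_k(D)\cong\bigoplus_{j=0}^{r-1}L_{p-j}H_{k-2j}(Y).\tag{1}$$
*If $Y\subset V$ is smooth of codimension $r$, then*
$$L_pH_k(\mathrm{Bl}_YV)\cong L_pH_k(V)\oplus\bigoplus_{j=1}^{r-1}L_{p-j}H_{k-2j}(Y).\tag{2}$$

These isomorphisms are built from pullbacks, pushforwards and first Chern classes. They therefore commute with $\Phi$ and with the corresponding decompositions of integral Hodge structures. For $p<0$ they are the usual formulas in singular homology.

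**Lemma 2.1.** *If $p\le0$ or $p\ge\dim V-1$, then $L_pH_k(V)_{hom}=0$ for every $k$.*

**Proof.** For $p<0$ this is our convention, and for $p=0$ it is the Dold–Thom theorem.

Put $d=\dim V$. For $p=d-1$, Friedlander [Fr] identifies the groups in degrees $2d-2$, $2d-1$ and $2d$ with $\mathrm{NS}(V)$, $H_{2d-1}(V)$ and $H_{2d}(V)$, and shows that the others vanish. Each of the three injects into homology.

For $p=d$ the cycle group is discrete and generated by the fundamental class. For $p>d$ it is zero. ∎

We also recall a standard property of K-equivalence.

**Lemma 2.2.** *A K-equivalence between smooth projective varieties restricts to an isomorphism between open subsets whose complements have codimension at least two.*

**Proof.** Put $E=K_{W/X}=K_{W/X'}$. This is the divisor of the Jacobian determinant of $g$, so $g$ is étale off its support. By Zariski's main theorem, that support is the exceptional locus of $g$, and its image has codimension at least two. The same holds for $g'$. Hence
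$$X\setminus g(E)\cong W\setminus\operatorname{Supp}E\cong X'\setminus g'(E).\qquad∎$$

## 3. The finitely generated invariants

Theorem 1.2 is needed for the main theorem, so we prove it first. We use a motivic measure with values in the Grothendieck group of finitely generated abelian groups under direct sum. Ekedahl introduced such a measure for integral cohomology [Ek]. Its application to K-equivalence follows the pattern of [AK] and [SS].

Let $G$ be this Grothendieck group. It is free on the classes of $\mathbb Z$ and of the groups $\mathbb Z/\ell^a$, with $\ell$ prime and $a\ge1$. In particular, finitely generated abelian groups with equal classes in $G$ are isomorphic.

**Proposition 3.1.** *Suppose that finitely generated abelian groups $F_p(V)$, for $p\in\mathbb Z$, are assigned to every smooth projective variety $V$, additively for disjoint unions. Assume that:*

1. *$F_p(V)=0$ for $p>\dim V$ and for $p\ll0$;*
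2. *$F_p(D)\cong\bigoplus_{j=0}^{r-1}F_{p-j}(Y)$ for a projective bundle as in (1);*
3. *$F_p(\mathrm{Bl}_YV)\cong F_p(V)\oplus\bigoplus_{j=1}^{r-1}F_{p-j}(Y)$ for a blowup as in (2).*

*Then $F_p(X)\cong F_p(X')$ for all $p$ whenever $X$ and $X'$ are K-equivalent.*

**Proof.** Define
$$P(V)=\sum_p[F_p(V)]\,t^p\in G[t,t^{-1}].$$
If $D$ is the exceptional divisor of $\mathrm{Bl}_YV$, assumptions 2 and 3 give
$$P(\mathrm{Bl}_YV)-P(D)=P(V)-P(Y).$$
By [Bi, Theorem 3.1], the abelian group $K_0(\mathrm{Var})$ is generated by the classes of smooth projective varieties, subject only to $[\emptyset]=0$ and the relations
$$[\mathrm{Bl}_YV]-[D]=[V]-[Y].$$
Thus $P$ defines an additive map on $K_0(\mathrm{Var})$.

Put $\mathbb L=[\mathbb A^1]$. Assumption 2, applied to $V\times\mathbb P^1$, gives $P(\mathbb Lx)=tP(x)$. So $P$ extends to $K_0(\mathrm{Var})[\mathbb L^{-1}]$.

Let $\mathcal F^N$ be the subgroup generated by the elements $[V]\mathbb L^{-i}$ with $\dim V-i\le-N$, where $V$ is now any variety. By resolution of singularities, $[V]$ is an integral combination of classes of smooth projective varieties of dimension at most $\dim V$. Assumption 1 therefore gives
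$$P(\mathcal F^N)\subset t^{-N}G[t^{-1}].\tag{3}$$

By the change of variables formula [DL, Lemma 3.3], K-equivalent smooth projective varieties have the same class in the completion for this filtration. That is, $[X]-[X']\in\mathcal F^N$ for every $N$. By (3), we have $P(X)=P(X')$. Comparing coefficients proves the proposition. ∎

**Proof of Theorem 1.2.** Fix $m\ge0$ and take $F_p(V)$ to be one of
$$T_pH_{2p+m}(V),\qquad H_{2p+m}(V)/T_pH_{2p+m}(V),\qquad Z_p(V).$$
These groups are subquotients of singular homology. They are therefore finitely generated and satisfy assumption 1.

The decompositions (1) and (2) commute with $\Phi$, so its image and cokernel decompose in the same way. The decompositions of homology respect the Hodge structures, so the Hodge classes and the groups $Z_p$ also decompose. Assumptions 2 and 3 follow, and Proposition 3.1 applies. ∎

**Example.** An isomorphism in codimension one does not suffice for Theorem 1.2. The projective cone over $\mathbb P^1\times\mathbb P^2$ has two small resolutions: a $\mathbb P^2$-bundle $B$ over $\mathbb P^2$, and a $\mathbb P^3$-bundle $B'$ over $\mathbb P^1$. Their fourth Betti numbers are $3$ and $2$.

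Let $Y$ be one of Kollár's threefolds with $Z_1(Y)$ finite and nonzero [Ko]. The groups $Z_p(Y)$ vanish for $p\ne1$, so the projective bundle formula gives
$$Z_3(Y\times B)\cong Z_1(Y)^{3},\qquad Z_3(Y\times B')\cong Z_1(Y)^{2}.$$
These groups have different orders.

## 4. Proof of the main theorem

We prove a statement that also takes the codimension of the exceptional loci into account.

**Theorem 4.1.** *Let $f\colon X\dashrightarrow X'$ be a birational map of smooth projective $n$-folds. Suppose that it restricts to an isomorphism $U\to U'$ between open subsets whose complements have codimension at least $c\ge1$. Let $p\le c$ or $p\ge n-c-1$. Then:*

**(A)** *the graph of $f$ induces an isomorphism $L_pH_k(X)_{hom}\cong L_pH_k(X')_{hom}$ for every $k$;*

**(B)** *if $f$ is a K-equivalence, then $L_pH_k(X)\cong L_pH_k(X')$ for every $k$.*

For $c=1$, part (A) is Hu's theorem. The proof below adapts the argument by supports that is used for zero-cycles in [Fu, Example 16.1.11].

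**Proof of (A).** Let $\Gamma\subset X\times X'$ be the closure of the graph, and put $Z=X\setminus U$. By refined intersection theory, ${}^t\Gamma\circ\Gamma$ is represented by a cycle supported on
$$\{(x_1,x_2): (x_1,y)\in\Gamma\text{ and }(x_2,y)\in\Gamma\text{ for some }y\in X'\}.$$
If one of the $x_i$ lies in $U$, then $y\in U'$ and $x_1=x_2$. This set is therefore contained in $\Delta_X\cup(Z\times Z)$.

Over $U$ we are composing two inverse isomorphisms, so the diagonal has multiplicity one. Hence
$${}^t\Gamma\circ\Gamma=[\Delta_X]+\sum_i n_i[S_i],\tag{4}$$
where the $S_i\subset Z\times Z$ are irreducible of dimension $n$.

**Claim.** Each $[S_i]$ acts as zero on $L_pH_k(X)_{hom}$.

**Proof of the claim.** Write $S=S_i$, and let $A,B\subset Z$ be its images under the two projections. Choose projective resolutions of $A$ and $B$, with induced morphisms
$$a_1\colon\widetilde A\to X,\qquad b_1\colon\widetilde B\to X.$$
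Since $S$ dominates both $A$ and $B$, it has a projective resolution $\widetilde S$ on which the projections lift to morphisms $a_2\colon\widetilde S\to\widetilde A$ and $b_2\colon\widetilde S\to\widetilde B$. Then
$$[S]_*=b_{1*}\,b_{2*}\,a_2^*\,a_1^*.$$
All four maps preserve the kernels of the cycle class maps.

Suppose first that $p\le c$. Put $e=n-\dim A\ge c$. The map $a_1^*$ sends $L_pH_k(X)_{hom}$ into $L_{p-e}H_{k-2e}(\widetilde A)_{hom}$. This group vanishes by Lemma 2.1, because $p-e\le0$.

Suppose next that $p\ge n-c-1$. The map $b_{2*}a_2^*a_1^*$ sends $L_pH_k(X)_{hom}$ into $L_pH_k(\widetilde B)_{hom}$. This group vanishes by Lemma 2.1, because $p\ge\dim\widetilde B-1$. The claim follows.

By (4) and the claim, $({}^t\Gamma)_*\Gamma_*$ is the identity on $L_pH_k(X)_{hom}$. Interchanging $X$ and $X'$ gives the identity for the other composite. ∎

Isomorphic kernels and images do not in general determine an extension. What helps here is that the isomorphism in (A) and its inverse both extend to homomorphisms of the whole groups. We combine this with the following theorem.

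**Theorem 4.2** (Cohn [Co], Walker [Wk]). *If $A,A'$ are abelian groups, $T$ is a finitely generated abelian group, and $A\oplus T\cong A'\oplus T$, then $A\cong A'$.*

**Lemma 4.1.** *Let $N\subset A$ and $N'\subset A'$ be abelian groups such that $T=A/N$ and $T'=A'/N'$ are finitely generated and isomorphic. Suppose that homomorphisms $\alpha\colon A\to A'$ and $\beta\colon A'\to A$ restrict to mutually inverse isomorphisms between $N$ and $N'$. Then $A\cong A'$.*

**Proof.** Let $\pi\colon A\to T$ be the projection. The map $1-\beta\alpha$ vanishes on $N$, so it equals $\gamma\pi$ for some homomorphism $\gamma\colon T\to A$. Define
$$i\colon A\to A'\oplus T,\quad i(a)=(\alpha a,\pi a),$$
$$r\colon A'\oplus T\to A,\quad r(a',u)=\beta a'+\gamma u.$$
Then $ri=1$. With $F=\ker r$, we obtain
$$A'\oplus T=i(A)\oplus F.\tag{5}$$

The hypothesis on $\alpha$ gives $i(N)=N'\oplus0$. Dividing (5) by this subgroup yields
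$$T'\oplus T\cong T\oplus F.$$
Thus $F$ is finitely generated, and the structure theorem gives $F\cong T'\cong T$. Now (5) reads $A'\oplus T\cong A\oplus T$, and Theorem 4.2 applies. ∎

**Proof of (B).** Take $A=L_pH_k(X)$ and $A'=L_pH_k(X')$, and let $N,N'$ be the kernels of the cycle class maps. The quotients are $T_pH_k(X)$ and $T_pH_k(X')$. They are finitely generated, and they are isomorphic by Theorem 1.2.

By the proof of (A), the maps $\alpha=\Gamma_*$ and $\beta=({}^t\Gamma)_*$ restrict to mutually inverse isomorphisms between $N$ and $N'$. Lemma 4.1 gives $A\cong A'$. ∎

**Proof of Theorem 1.1 and Corollary 1.1.** By Lemma 2.2, Theorem 4.1 applies with $c=2$. This proves Theorem 1.1.

If $n\le6$, every $p$ satisfies $p\le2$ or $p\ge n-3$. The assertion about Griffiths groups is the case $k=2p$. Finally, the algebraically trivial classes form a divisible subgroup of $\mathrm{CH}_p(X)$, so
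$$\mathrm{CH}_p(X)/m\cong L_pH_{2p}(X)/m.$$
The same holds for $X'$, and the last assertion follows. ∎

**Remark 4.1.** If the exceptional loci of a K-equivalence have codimension at least $c$, Theorem 4.1 identifies all Lawson homology groups as soon as $n\le2c+2$. The isomorphisms in (A) are canonical. Those in (B) and in Theorem 1.2 are obtained by cancellation, and we do not claim that a correspondence induces them.
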